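# A short proof of the Kon'kov–Shishkov stabilization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov and Shishkov proved that, under a generalized Keller–Osserman condition on $g$, every non-negative weak solution of $\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,t,u)-u_t\ge f(x,t)g(u)$ tends to zero in $L^1_{\rm loc}$ if $f\to\infty$ locally uniformly as $t\to\infty$. We give a short, self-contained proof. The Keller–Osserman condition yields one explicit cut-off function $\psi(x)$, independent of the solution, for which $\int u\psi\,dx$ satisfies a linear ordinary differential inequality. The same argument proves their later stabilization theorem for fast diffusion.

## 1. Introduction

### The theorem

Let $m,n\ge1$ be integers, and let $p\ge1$ and $A>0$. Consider the inequality

$$
\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,t,u)-u_t\ge f(x,t)g(u)
\qquad\text{in }\mathbb R^n\times(0,\infty), \tag{1}
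$$

where $\partial^\alpha$ acts in $x$. The standing assumptions are those of [KS1]:

- The $a_\alpha$ are Carathéodory functions with $|a_\alpha(x,t,\zeta)|\le A\zeta^p$ for almost all $(x,t)$ and all $\zeta\ge0$.
- The function $f$ is measurable.
- The function $s\mapsto g(s^{1/p})$ is non-decreasing and convex on $[0,\infty)$, and $g(\zeta)>0$ for $\zeta>0$.

A non-negative $u\in L^p_{\rm loc}(\mathbb R^n\times(0,\infty))$ is a *weak solution* of (1) if $fg(u)$ is locally integrable and

$$
-\iint u\varphi_t\,dx\,dt\le
\iint\Big((-1)^m\sum_{|\alpha|=m}a_\alpha(x,t,u)\,\partial^\alpha\varphi-fg(u)\varphi\Big)dx\,dt \tag{2}
$$

for every non-negative $\varphi\in C_0^\infty(\mathbb R^n\times(0,\infty))$.

**Theorem 1** (Kon'kov–Shishkov [KS1, Theorem 2.1]). *Suppose that*

$$
\int_1^\infty g(\zeta)^{-1/m}\zeta^{p/m-1}\,d\zeta<\infty \tag{3}
$$

*and that, for every compact set $K\subset\mathbb R^n$,*

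$$
\lim_{t\to\infty}\ \operatorname*{ess\,inf}_{K\times(t,\infty)}f=\infty. \tag{4}
$$

*Then every non-negative weak solution of (1) satisfies, for every compact set $K\subset\mathbb R^n$,*

$$
\lim_{t\to\infty}\ \operatorname*{ess\,sup}_{\tau>t}\int_Ku(x,\tau)\,dx=0. \tag{5}
$$

For $m=2$ and $p=1$, condition (3) is equivalent to the condition of Keller [Ke] and Osserman [O]. Its sharpness is shown in [KS1] for the operator $\Delta^{m/2}$, with $m$ even, and $g(\zeta)=\zeta\ln^\nu(1+\zeta)$. In that case (3) means $\nu>m$.

### Previous proofs

The only earlier proof of Theorem 1 that I know is the original one. In the arXiv version of [KS1] it consists of five lemmas and a concluding argument:

1. A local estimate is proved on space-time cylinders.
2. Jensen's and Hölder's inequalities turn it into an alternative between two nonlinear growth inequalities for $\iint u^p$.
3. These are summed, with further case distinctions, over radii at which $\iint u^p$ doubles.
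4. The resulting integrals are compared using an integral inequality from [Ko].
5. This gives decay of space-time integrals of $u^p$.

The concluding argument passes from space-time integrals to time slices.

Solution-dependent doubling radii are also used in the authors' later papers on the stationary inequality [KS2], on the case $0<p<1$ [KS3], and on blow-up [KS4].

For $g(\zeta)=\zeta^\lambda$ with $\lambda>p$, there is a much simpler classical route to local estimates. One tests with a high power of a cut-off function and applies Young's inequality; see Baras–Pierre [BP], Brezis [B] and Mitidieri–Pohozaev [MP]. That argument uses a power gap between $g(\zeta)$ and $\zeta^p$, which (3) does not provide.

### What is new

We show that a single cut-off function suffices under (3) alone. The new ingredient is the Lemma below, which constructs this function as a geometric series of standard cut-offs. Theorem 1 then follows from a linear inequality $y'+y/\varepsilon\le N$.

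The proof needs no doubling radii, no alternative between growth inequalities, no Jensen or Hölder inequality, and no separate passage to time slices. It uses no result from the papers cited.

Several underlying ideas are borrowed. Absorbing the derivatives of a test function into the nonlinearity is the method of [BP, B, MP]. A differential inequality for a weighted mass is used by Herrero and Pierre [HP]. Geometric weights on nested balls are familiar from the iteration lemma of Giaquinta and Giusti [GG]. Splitting at the level $u=\varepsilon$, together with an exponential factor in time, appears in [KS3].

## 2. Proof of Theorem 1

We write $B_r$ for the open ball of radius $r$ centred at the origin.

### Step 1. Two consequences of the assumptions on $g$

Define the non-decreasing function

$$
h(\sigma)=\inf_{\zeta\ge\sigma}\frac{g(\zeta)}{\zeta^p},\qquad\sigma>0.
$$

Steps 2 and 3 use only that $g\ge0$ and the following two facts.

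**(a)** For each $\varepsilon>0$ there is $\gamma>0$ such that $g(\zeta)\ge\gamma\zeta$ for all $\zeta\ge\varepsilon$.

**(b)** We have $h(2^k)>0$ for $k\ge1$, and $\sum_{k\ge1}h(2^k)^{-1/m}<\infty$.

To check them, note that convexity gives $g(0)\ge g(0+)\ge0$ and shows that $(g(\zeta)-g(0))/\zeta^p$ is non-decreasing. By (3), $g$ is unbounded, so $g(b)\ge2g(0)$ for some $b\ge1$. Hence

$$
h(\sigma)\ge\frac{g(\sigma)-g(0)}{\sigma^p}\ge\frac{g(\sigma)}{2\sigma^p}>0
\qquad\text{for }\sigma\ge b. \tag{6}
$$

For $0<\sigma<b$ we have $h(\sigma)\ge\min\{g(\sigma)/b^p,\,h(b)\}>0$. Since $p\ge1$, (a) holds with $\gamma=h(\varepsilon)\varepsilon^{p-1}$.

By (3) and (6), $\int_b^\infty h(\sigma)^{-1/m}\,d\sigma/\sigma<\infty$. The integral test for the non-increasing function $s\mapsto h(2^s)^{-1/m}$ gives (b).

### Step 2. The cut-off function

**Lemma.** *For every $R>0$ there are $M>0$ and $\psi\in C_0^\infty(\mathbb R^n)$, with $0\le\psi\le1$ and $\psi=1$ on $B_R$, such that*

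$$
A\zeta^p\sum_{|\alpha|=m}|\partial^\alpha\psi(x)|\le M\big(g(\zeta)\psi(x)+1\big)
\qquad\text{for all }x\in\mathbb R^n,\ \zeta\ge0. \tag{7}
$$

*Proof.* For $k\ge1$ put $\delta_k=h(2^k)^{-1/m}+k^{-2}$. Then

$$
\delta_k^{-m}\zeta^p\le g(\zeta)+k^{2m}2^{pk}\qquad\text{for all }\zeta\ge0. \tag{8}
$$

Indeed, use $\delta_k^{-m}\le h(2^k)$ when $\zeta\ge2^k$, and $\delta_k^{-m}\le k^{2m}$ when $\zeta<2^k$.

Set $r_1=R$ and $r_{k+1}=r_k+\delta_k$. By (b), these radii are bounded. Take standard cut-offs $\chi_k\in C_0^\infty(B_{r_{k+1}})$ with $0\le\chi_k\le1$, $\chi_k=1$ on $B_{r_k}$, and $|\partial^\beta\chi_k|\le C_\beta\delta_k^{-|\beta|}$ for every $\beta$, where $C_\beta$ does not depend on $k$. (Mollify the indicator of $B_{r_k+\delta_k/2}$ at scale $\delta_k/4$.) Since $\chi_{k+1}=1$ on the support of $\chi_k$,

$$
|\partial^\beta\chi_k|\le C_\beta\,\delta_k^{-|\beta|}\chi_{k+1}. \tag{9}
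$$

Define

$$
\psi=\sum_{k\ge1}c_k\chi_k,\qquad c_k=(3^p-1)\,3^{-pk}.
$$

Because $\delta_k^{-1}\le k^2$, this series and all its differentiated series converge uniformly. The radii are bounded, so $\psi\in C_0^\infty(\mathbb R^n)$. As $\sum c_k=1$, we have $0\le\psi\le1$ and $\psi=1$ on $B_R$.

For $|\alpha|=m$, inequalities (9) and (8) and the identity $c_k=3^pc_{k+1}$ give

$$
\begin{aligned}
\zeta^p|\partial^\alpha\psi|
&\le C_\alpha\sum_{k\ge1}c_k\chi_{k+1}\big(g(\zeta)+k^{2m}2^{pk}\big)\\
&\le 3^pC_\alpha\Big(g(\zeta)\psi+\sum_{k\ge1}k^{2m}(2/3)^{pk}\Big).
\end{aligned}
$$

The last series converges. Summing over $|\alpha|=m$ and multiplying by $A$ proves (7). $\square$

### Step 3. A linear differential inequality

Given a compact set $K$, choose $R$ with $K\subset B_R$, and take $\psi$ and $M$ from the Lemma. Put

$$
S=\operatorname{supp}\psi,\qquad N=(M+1)|S|,\qquad y(t)=\int u(x,t)\psi(x)\,dx,
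$$

where $|S|$ is the Lebesgue measure of $S$. Then $y\in L^1_{\rm loc}(0,\infty)$.

Fix $\varepsilon>0$ and take $\gamma$ from (a). Since $g\ge0$, we have $g(\zeta)\ge\gamma(\zeta-\varepsilon)$ for all $\zeta\ge0$. By (4), there is $T>0$ such that $f\ge M+1/(\gamma\varepsilon)$ almost everywhere on $S\times(T,\infty)$. Almost everywhere on that set, (7) gives

$$
(-1)^m\sum_{|\alpha|=m}a_\alpha(x,t,u)\,\partial^\alpha\psi-fg(u)\psi
\ \le\ M-\frac{g(u)\psi}{\gamma\varepsilon}
\ \le\ M+1-\frac{u\psi}{\varepsilon}.
$$

The left-hand side vanishes for $x\notin S$. Taking $\varphi=\psi(x)\eta(t)$ in (2), with $0\le\eta\in C_0^\infty(T,\infty)$, we therefore obtain

$$
-\int y\,\eta'\,dt\le\int\Big(N-\frac y\varepsilon\Big)\eta\,dt.
$$

That is, $y'+y/\varepsilon\le N$ in the sense of distributions on $(T,\infty)$.

Thus $e^{t/\varepsilon}(y(t)-N\varepsilon)$ has non-positive distributional derivative, so it agrees almost everywhere on $(T,\infty)$ with a non-increasing function. In particular, it is essentially bounded above on $(T+1,\infty)$ by some finite $L\ge0$. Hence

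$$
\int_Ku(x,t)\,dx\le y(t)\le N\varepsilon+Le^{-t/\varepsilon}
\qquad\text{for almost all }t>T+1.
$$

The limit in (5) is therefore at most $N\varepsilon$. Since $N$ does not depend on $\varepsilon$, the limit is zero. Theorem 1 is proved. $\blacksquare$

## 3. What else the proof gives

Convexity and monotonicity of $g(s^{1/p})$, and the restriction $p\ge1$, were used only in Step 1. The rest of the argument is also local in $x$.

Let $\Omega\subset\mathbb R^n$ be open, let $p>0$, and keep the assumptions on $a_\alpha$ and $f$. Define non-negative weak solutions in $\Omega\times(0,\infty)$ by (2), with test functions supported there and with $u$, $u^p$ and $fg(u)$ locally integrable.

**Theorem 2.** *Let $g:[0,\infty)\to[0,\infty)$ be a Borel function satisfying (a) and (b), and let (4) hold for every compact $K\subset\Omega$. Then every non-negative weak solution in $\Omega\times(0,\infty)$ satisfies (5) for every compact $K\subset\Omega$.*

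*Proof.* By a finite covering and a translation, we may assume that $K\subset B_R$ and $\overline{B_R}\subset\Omega$. Choose $k_0$ so large that the closed ball of radius $R+\sum_{k\ge k_0}\delta_k$ lies in $\Omega$.

In the Lemma, start the construction at $k=k_0$ with $r_{k_0}=R$, and multiply the weights $c_k$ by a constant so that $\sum_{k\ge k_0}c_k=1$. This gives (7) with $\psi\in C_0^\infty(\Omega)$. Step 3 is unchanged. $\square$

Theorem 2 contains the fast diffusion theorem [KS3, Theorem 2.1]. That result asserts (5) when $0<p<1$, condition (4) holds with $\Omega$ in place of $K$, and $g$ is continuous on $[0,\infty)$, positive on $(0,\infty)$, and satisfies $\liminf_{\zeta\to\infty}g(\zeta)/\zeta>0$. These assumptions give (a). Taking $\varepsilon=1$ in (a) yields $h(2^k)\ge\gamma\,2^{k(1-p)}$, which gives (b).

## References

[B] H. Brezis, *Semilinear equations in $\mathbb R^N$ without condition at infinity*, Appl. Math. Optim. 12 (1984), 271–282.

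[BP] P. Baras and M. Pierre, *Singularités éliminables pour des équations semi-linéaires*, Ann. Inst. Fourier 34 (1984), no. 1, 185–206.

[GG] M. Giaquinta and E. Giusti, *On the regularity of the minima of variational integrals*, Acta Math. 148 (1982), 31–46.

[HP] M. A. Herrero and M. Pierre, *The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$*, Trans. Amer. Math. Soc. 291 (1985), 145–158.

[Ke] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.

[Ko] A. A. Kon'kov, *On solutions of non-autonomous ordinary differential equations*, Izv. Math. 65 (2001), 285–327.

[KS1] A. A. Kon'kov and A. E. Shishkov, *On stabilization of solutions of higher order evolution inequalities*, Asymptot. Anal. 115 (2019), 1–17; arXiv:1803.06757.

[KS2] A. A. Kon'kov and A. E. Shishkov, *Generalization of the Keller–Osserman theorem for higher order differential inequalities*, Nonlinearity 32 (2019), 3012–3022; arXiv:1811.02981.

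[KS3] A. A. Kon'kov and A. E. Shishkov, *On large time behavior of solutions of higher order evolution inequalities with fast diffusion*, arXiv:2011.00599.

[KS4] A. A. Kon'kov and A. E. Shishkov, *On blow-up conditions for nonlinear higher order evolution inequalities*, arXiv:2309.00574.

[MP] E. Mitidieri and S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).

[O] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.
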